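\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\calL}{{\cal L}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Phase Gauge and Complex Jumps in an Exact Langevin Description\\
of the Gray-Scott Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive stochastic equations that represent exactly the chemical master
equation of the Gray-Scott model, including its three-body step
$U+2V\to3V$, on any finite lattice and over any interval of time. We first
show that Gaussian noise cannot do this: no It\^o equation with bounded fourth
moments and a fixed initial field gives the correct third factorial moment,
however many composite fields it contains. We then replace the Doi shift by an
expansion around the local phase of the fields. The quadratic terms become one
complex white noise per cell. The cubic terms become jumps on small circles in
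the complex plane, at a rate proportional to $\Omega^{-1/2}$, where $\Omega$ is
the size of a cell. Each trajectory carries a complex weight. We prove that
the equations have a unique solution that never reaches infinity, and that its
average is the full probability distribution of the particle numbers, with no
boundary terms. The weight obeys a deterministic bound which is independent of
$\Omega$. Sorting trajectories by their number of jumps gives an expansion that
converges geometrically in total variation, and whose first term is a Gaussian
Langevin equation with error $O(\Omega^{-1/2})$. The construction extends to the
Brusselator and to one-species reactions of arbitrary order.
\end{abstract}
\maketitle

\section{Introduction}

Chemical and biological systems admit descriptions at very different scales.
At large scales one sees smooth concentrations that organize themselves into
spots, stripes and waves. At small scales one sees molecules that move and
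collide at random. A Langevin equation is meant to join the two, by keeping the
concentrations as variables and summarizing the molecular level in an
\emph{intrinsic} noise. It is natural to ask whether this summary can be made
without losing anything.

The Gray-Scott (GS) model \cite{GS83} is a good place to pose the question,
since it is simple and yet has a rich set of patterns, self-replicating spots
among them \cite{Pearson93}. Its reactions are
\begin{equation}
U+2V\stackrel{\lambda}{\to}3V,\qquad V\stackrel{\mu}{\to}P,\qquad
U\stackrel{\nu}{\to}Q,\qquad \stackrel{f}{\to}U,
\label{reactions}
\end{equation}
with $P$ and $Q$ inert, and mass action together with diffusion gives
\begin{equation}
\partial_tu=f-\lambda uv^2-\nu u+D_u\nabla^2u,\qquad
\partial_tv=\lambda uv^2-\mu v+D_v\nabla^2v .
\label{GS}
\end{equation}

The usual route from the master equation to a noisy version of
Eq.~\eqref{GS} is Doi's many body formalism \cite{Doi76} or, equivalently, the
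Poisson representation \cite{GC77}. It meets two obstacles. The first is that
a three-body reaction produces terms cubic in the response fields, whereas
Gaussian noise accounts for quadratic terms only. The cubic terms were dropped
in Refs.~\cite{HZM05,ZHM06}. Cooper, Ghoshal and P\'erez-Mercader \cite{CGP13}
retained them by introducing composite fields. In their equations the noise
acting on $V$ has amplitude $\sqrt{2\chi}$, where the composite $\chi$ itself
contains a white noise. This is a formal expression, because a white noise has
no value at a given time. Gardiner's third order noise \cite{Gardiner} is
defined through a signed distribution, and the complex random walks of
Refs.~\cite{Plimak01,BM15} generate higher derivatives in the limit of a
vanishing time step.

The second obstacle is present already for two-body reactions. The fields are
complex, the drift can carry them to infinity, and the resulting boundary terms
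make the averages wrong \cite{GGD97,DFHK02}. The closest work to ours is
Drummond's gauge Poisson representation \cite{Drummond04} (see also
Refs.~\cite{DD02,BF15}), which stabilizes the drift with terms depending on the
moduli of the fields and compensates with a weight. It is formulated for binary
reactions, and the absence of boundary terms rests on a conjectured criterion
and on numerical tests. The exact equations of Benitez \emph{et al.}
\cite{Benitez16}, which govern the response field, require at most two
reactants. We know of no Langevin representation of the GS master equation that
has been shown to be well defined and exact.

In this paper we construct one. We begin by showing that the first obstacle
cannot be removed by composite fields driven by Gaussian noise. We then expand
the Hamiltonian around a point that follows the phase of the fields, and
realize its cubic terms as jumps that occur at a finite rate. The result is a
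pair of complex fields $\phi_u,\phi_v$ and a weight $W$ such that
\begin{equation}
P({\bf n},t)=\Big\langle W\prod_i e^{-\alpha_i}\frac{\alpha_i^{n_i}}{n_i!}
\Big\rangle,\qquad \alpha_i=\frac{\Omega\phi_i}{K_i}.
\label{main}
\end{equation}
Here $i$ labels a species and a cell, $\Omega$ is the size of a cell, and the
$K_i=1+O(1/\Omega)$ are explicit deterministic factors. For every realization
of the noise, the quantity inside the brackets is absolutely summable over
${\bf n}$, with a bound that does not depend on $\Omega$. This disposes of the
second obstacle.

We take the weight and the modulus dependent drift from Ref.~\cite{Drummond04},
and the idea of choosing the gauge so as to control the norm of the random
state from the work of Carusotto, Castin and Dalibard on Bose gases
\cite{CCD01}. That random phases can select a single derivative of an analytic
function is also the idea behind Refs.~\cite{Plimak01,BM15}. What we add are
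the finite rate jumps, the equations built from them, and the proof that these
are exact with a weight bounded uniformly in $\Omega$. The last sections
determine what is lost if the jumps are omitted and treat some other reactions.

\section{Chemical master equation and coherent states}

We divide space into the $N$ cells $x$ of a finite lattice with spacing $l$,
and write $(\Delta\phi)_x=l^{-2}\sum_{y\sim x}(\phi_y-\phi_x)$ for the lattice
Laplacian. Concentrations are particle numbers divided by $\Omega\ge1$. In each
cell the autocatalytic step occurs at rate
$\lambda\Omega^{-2}n_un_v(n_v-1)$, the decays at rates $\nu n_u$ and $\mu n_v$,
and the feed at rate $\Omega f$. A molecule hops to each neighboring cell at
rate $D_{u,v}/l^2$. We assume that $\lambda>0$ and that the other constants are
non-negative.

In terms of $G(z,t)=\sum_{\bf n}P({\bf n},t)\prod_iz_i^{n_i}$, the creation and
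annihilation operators are $z_i$ and $\partial_i=\partial/\partial z_i$. The
master equation is $\partial_tG=\calL G$, with
\begin{align}
\calL=\sum_x\Big[&\frac{\lambda}{\Omega^2}(z_v^3-z_uz_v^2)\partial_u\partial_v^2
+\Omega f(z_u-1)+\nu(1-z_u)\partial_u+\mu(1-z_v)\partial_v\nonumber\\
&+D_u(\Delta z_u)\partial_u+D_v(\Delta z_v)\partial_v\Big].
\label{master}
\end{align}
The cell index is suppressed here and below. The Hamiltonian of
Ref.~\cite{CGP13} is $-\calL$ at $\Omega=1$, with $\lambda/2$ in place of our
$\lambda$. Initially the particle numbers are independent Poisson variables
with means $\Omega u_0(x)$ and $\Omega v_0(x)$. Only the feed increases the
total number of molecules, so all moments of $P$ are bounded on finite time
intervals.

\subsection{The cubic vertex and Gaussian noise}
\label{sec:nogo}

Consider a cell with $u_0v_0>0$, and suppose that a field $\phi$ and a weight
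$W$ (possibly $W=1$) reproduce the first few factorial moments of $V$ in that
cell,
\begin{equation}
\langle W\phi^m\rangle=\Omega^{-m}\,\partial_v^mG\big|_{z=1},\qquad m=0,1,2,3.
\label{moments3}
\end{equation}
Then $\langle W(\phi-v_0)^3\rangle=
\Omega^{-3}\partial_v^3[e^{-\Omega v_0(z_v-1)}G]_{z=1}$. Set all the variables
other than this $z_v$ equal to one. At $t=0$ the square bracket equals one, and
by Eq.~\eqref{master} its time derivative is
$\Omega\lambda u_0v_0^2(z_v^3-z_v^2)$ plus terms at most linear in $z_v$. Hence
\begin{equation}
\langle W(\phi-v_0)^3\rangle=\frac{6\lambda u_0v_0^2}{\Omega^2}\,t+o(t).
\label{third}
\end{equation}

Now let $\phi(0)=v_0$ and $d\phi=A\,dt+\sum_j\beta_j\,dB_j$, with finitely many
Brownian motions $B_j$. The complex coefficients $A$ and $\beta_j$ may be any
non-anticipating processes, so they may depend on any number of composite
fields. Assume only that $A$, $\beta_j$ and $W$ have bounded fourth moments
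near $t=0$. The Burkholder-Davis-Gundy inequality gives
$\langle|\phi-v_0|^4\rangle=O(t^2)$, and H\"older's inequality gives
\begin{equation}
|\langle W(\phi-v_0)^3\rangle|\le\langle|W|^4\rangle^{1/4}
\langle|\phi-v_0|^4\rangle^{3/4}=O(t^{3/2}),
\end{equation}
which contradicts Eq.~\eqref{third}. Thus \emph{no such equation satisfies
Eq.~\eqref{moments3}}. This is a complex, weighted relative of Pawula's theorem
\cite{Pawula67}. In particular, the equations of Ref.~\cite{CGP13} cannot be
made exact by reading $\chi$ as an ordinary random process with bounded
moments. We are led to allow the fields to jump.

\subsection{$U(1)$ symmetry and a field dependent Doi shift}

Let $K(t)>1$ be a smooth non-increasing function, to be fixed later, and put
\begin{equation}
\kappa=\frac{\Omega}{\Omega+1},\qquad K_v=K,\qquad K_u=\frac K\kappa,\qquad
\gamma=-\Omega\frac{\dot K}{K}\ge0,\qquad Z_i=\frac{z_i}{K_i}.
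\end{equation}
We work with the coherent states
\begin{equation}
F(z)=\exp\Big[\Theta+\Omega\sum_i\phi_iZ_i\Big]
=\sum_{\bf n}F({\bf n})\prod_iz_i^{n_i},
\label{coherent}
\end{equation}
where $\Theta$ and the $\phi_i$ are complex. The coefficient $F({\bf n})$ is the
expression inside the brackets of Eq.~\eqref{main}, with
$W=\exp(\Theta+\sum_i\alpha_i)$. Writing $a=|\phi_u|$ and $b=|\phi_v|$ in each
cell, we measure the size of a state by
\begin{equation}
\|F\|\equiv\sum_{\bf n}|F({\bf n})|\prod_iK_i^{n_i}=e^{L},\qquad
L=\Rea\Theta+\Omega\sum_x(a+b).
\label{norm}
\end{equation}
The initial state corresponds to
\begin{equation}
\phi_u=K_u(0)u_0,\qquad \phi_v=K_v(0)v_0,\qquad
\Theta=-\Omega\sum_x(u_0+v_0).
\label{initial}
\end{equation}

On a coherent state $\partial_i$ acts as multiplication by $\Omega\phi_i/K_i$.
The explicit time dependence of $F$ through $K$ is
$\partial_tF=\gamma\sum_i\phi_iZ_iF$. Summing the hopping terms by parts, we
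obtain
\begin{equation}
(\calL-\partial_t)F=\Omega\sum_xh(Z)\,F,
\label{symbol}
\end{equation}
where, in terms of the composite $\sigma=\lambda\phi_u\phi_v^2$,
\begin{align}
h(Z)={}&\sigma(\kappa Z_v^3-Z_uZ_v^2)+f(K_uZ_u-1)
+\frac{\nu\phi_u}{K_u}+\frac{\mu\phi_v}{K_v}\nonumber\\
&+Z_u\Big(D_u\Delta-\nu-\frac\gamma\Omega\Big)\phi_u
+Z_v\Big(D_v\Delta-\mu-\frac\gamma\Omega\Big)\phi_v .
\label{h}
\end{align}

The reaction and hopping terms are invariant under $\phi\to e^{i\theta}\phi$,
$Z\to e^{-i\theta}Z$. This is the $U(1)$ symmetry discussed in
Ref.~\cite{CGP13}, and the Doi shift, an expansion around $z=1$, does not
respect it. We expand instead around a point that transforms along with the
fields,
\begin{equation}
Z_i=\omega_i+s_i,\qquad \omega_i=\bar\phi_i/|\phi_i|,
\end{equation}
with $\omega_i=0$ when $\phi_i=0$. This gives the exact decomposition
$h=h_0+A_us_u+A_vs_v+h_2+h_3$, in which $h_0=h(\omega)$ and
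\begin{align}
A_u&=fK_u-\lambda\phi_ub^2+(D_u\Delta-\nu-\gamma/\Omega)\phi_u,\nonumber\\
A_v&=\lambda(3\kappa\phi_ub^2-2ab\,\phi_v)
+(D_v\Delta-\mu-\gamma/\Omega)\phi_v,\nonumber\\
h_2&=\sigma\big[(3\kappa\omega_v-\omega_u)s_v^2-2\omega_vs_us_v\big],\qquad
h_3=\sigma(\kappa s_v^3-s_us_v^2).
\label{taylor}
\end{align}
Although $\omega$ is discontinuous at the origin, $A_u$ and $A_v$ are locally
Lipschitz functions of the fields.

\section{Langevin equations}
\label{sec:langevin}

We now assign a stochastic mechanism to each part of Eq.~\eqref{taylor}. The
linear terms will be the drift. For the quadratic term we introduce an
independent complex Brownian motion $B$ in each cell, with $dB\,d\bar B=dt$ and
$dB^2=0$. With $g=(1+a^2+ab)^{1/4}$, the amplitudes
\begin{equation}
\beta_u=-\frac{2\sqrt\lambda\,\phi_ub}{g},\qquad
\beta_v=\frac{\sqrt\lambda\,(3\kappa\phi_ub-a\phi_v)}{g},\qquad
\beta_*=\sqrt\lambda\,g\,\phi_v
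\label{beta}
\end{equation}
are locally Lipschitz and factorize it,
\begin{equation}
h_2=(\beta_us_u+\beta_vs_v)\,\beta_*s_v .
\label{factor}
\end{equation}

For the cubic term we use the fact that, if $\epsilon$ is uniformly distributed
on the unit circle,
\begin{equation}
\langle\bar\epsilon^{\,q}e^{w\epsilon}\rangle_\epsilon=w^q/q!\,.
\label{cauchy}
\end{equation}
A jump by a multiple of $\epsilon$, accompanied by a factor
$\bar\epsilon^{\,q}$ in the weight, therefore produces a term of order $q$ and
no other. We let each cell undergo two kinds of jump, counted by $N_1$ and
$N_2$, at the rates
\begin{equation}
R_1=18\kappa\lambda\,a\sqrt{b/\Omega},\qquad
R_2=6\lambda\,b\sqrt{a/\Omega},\qquad R\equiv R_1+R_2 .
\label{rates}
\end{equation}
At each jump we draw new independent phases $\epsilon_u,\epsilon_v$ and form
\begin{equation}
\xi_1=\frac{\sigma}{3|\sigma|}\,\bar\epsilon_v^{\,3},\qquad
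\xi_2=-\frac{\sigma}{3|\sigma|}\,\bar\epsilon_u\bar\epsilon_v^{\,2}.
\label{xi}
\end{equation}
No jumps occur where $\sigma=0$. The Langevin equations are
\begin{align}
d\phi_u&=A_u\,dt+\Omega^{-1/2}\beta_u\,dB+\sqrt{a/\Omega}\;\epsilon_u\,dN_2,
\nonumber\\
d\phi_v&=A_v\,dt+\Omega^{-1/2}(\beta_v\,dB+\beta_*\,d\bar B)
+\sqrt{b/\Omega}\;\epsilon_v\,(dN_1+dN_2),\nonumber\\
d\Theta&=\sum_x\big[(\Omega h_0+R)\,dt
-\Omega(\omega_u\,d\phi_u+\omega_v\,d\phi_v)
+\ln\xi_1\,dN_1+\ln\xi_2\,dN_2\big].
\label{langevin}
\end{align}
They are It\^o equations, with all coefficients evaluated just before a jump.
Only $e^\Theta$ matters, so the branch of the logarithm is irrelevant.

A few features of these equations deserve mention. The fields evolve
independently of $\Theta$. Apart from $R$ and the $\ln\xi_j$, the increment of
$\Theta$ is minus the coherent state action, evaluated with the conjugate field
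set equal to $\omega$. For positive fields and $K,\kappa\to1$, the drift becomes
the lattice form of Eq.~\eqref{GS}. In the same limit the Gaussian noise has
correlations $4\sigma/\Omega$, $-2\sigma/\Omega$ and $0$ in the $vv$, $uv$ and
$uu$ channels. These agree with Ref.~\cite{CGP13} when the noise in $\chi$ is
dropped. The role of that noise is now played by the jumps.

Let us check that Eqs.~\eqref{langevin} generate $\calL$. Between jumps
\begin{equation}
d\ln F=\sum_x\big[(\Omega h_0+R)\,dt+\Omega(s_u\,d\phi_u+s_v\,d\phi_v)\big]
+\frac{\partial_tF}{F}\,dt .
\end{equation}
By Eq.~\eqref{factor}, half the square of the Brownian part of this increment
is $\Omega\sum_xh_2\,dt$. It\^o's formula then gives $F$ the drift
\begin{equation}
\partial_tF+F\sum_x\big[\Omega(h_0+A_us_u+A_vs_v+h_2)+R\big].
\label{driftF}
\end{equation}
A jump of the first kind multiplies $F$ by
$\xi_1\exp(\sqrt{\Omega b}\,s_v\epsilon_v)$, and one of the second kind by
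$\xi_2\exp(\sqrt{\Omega a}\,s_u\epsilon_u+\sqrt{\Omega b}\,s_v\epsilon_v)$. By
Eq.~\eqref{cauchy} the jumps in one cell add to the drift $F$ times
\begin{equation}
R_1\Big[\frac{\sigma}{|\sigma|}\frac{(\Omega b)^{3/2}s_v^3}{18}-1\Big]
+R_2\Big[-\frac{\sigma}{|\sigma|}\frac{\Omega^{3/2}a^{1/2}b\,s_us_v^2}{6}-1\Big]
=\Omega h_3-R .
\end{equation}
Adding this to Eq.~\eqref{driftF} and using Eq.~\eqref{symbol}, the total drift
is $\calL F$. The identity holds for all $z$, and hence for each Taylor
coefficient. Therefore, for as long as the solution exists,
\begin{equation}
F_t({\bf n})-F_0({\bf n})-\int_0^t(\calL F_{t'})({\bf n})\,dt'
\label{mart}
\end{equation}
is a local martingale. A formal derivation would stop here. Boundary terms are
precisely the failure of such a local martingale to have zero mean, and to
exclude them we must choose $K$ properly.

Let $\mu_*=\min(\mu,\nu)$. We require that on the time interval considered
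\begin{equation}
\gamma+\mu_*\Omega\,(1-1/K)\ \ge\ \Gamma\equiv316\lambda ,
\label{gauge}
\end{equation}
and we define $c(t)=\Omega(K_u-1)$ and
\begin{equation}
\Lambda(t)=c(0)\sum_x(u_0+v_0)+N\int_0^t\big(fc+72\lambda\big)\,dt'.
\label{Lambda}
\end{equation}
For arbitrary rates, any $\Omega\ge1$ and any $T$, the condition holds on
$[0,T]$ with
\begin{equation}
K=\exp\Big[\frac{1+\Gamma(T-t)}{\Omega}\Big],\qquad c\le e^{2+\Gamma T}-1 .
\label{gaugeA}
\end{equation}
If $\mu_*>0$ and $\Omega\ge2\Gamma/\mu_*$, it also holds for all $t\ge0$ with
the constant
\begin{equation}
K=\Big(1-\frac{\Gamma}{\mu_*\Omega}\Big)^{-1},\qquad c\le2+\frac{2\Gamma}{\mu_*},
\label{gaugeB}
\end{equation}
and the equations are then autonomous. In both cases $\Lambda(t)$ is bounded
independently of $\Omega$, $l$, $D_u$ and $D_v$. Our main result is the
following.

\emph{Under condition \eqref{gauge}, Eqs.~\eqref{langevin} with the initial
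values \eqref{initial} have a unique strong solution on the whole interval.
With probability one it satisfies}
\begin{equation}
\|F_t\|\le e^{\Lambda(t)}\quad\text{for all }t,
\label{bound}
\end{equation}
\emph{and its average $\langle F_t({\bf n})\rangle$ is the solution
$P({\bf n},t)$ of the master equation. Every factorial moment is given by}
\begin{equation}
\sum_{\bf n}P({\bf n},t)\prod_i\frac{n_i(n_i-1)\cdots(n_i-m_i+1)}{\Omega^{m_i}}
=\Big\langle W\prod_i\Big(\frac{\phi_i}{K_i}\Big)^{m_i}\Big\rangle .
\label{moments}
\end{equation}

\section{Conservation of probability}
\label{sec:proof}

We now prove these statements. The drift and the Brownian amplitudes of the
fields are locally Lipschitz, and the jump rates are bounded on bounded sets.
Solving the diffusion from one jump to the next \cite{IW} gives a unique strong
solution for as long as the fields remain bounded, and $\Theta$ follows by
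integration. Until Sec.~\ref{sec:global} we work up to this possible explosion
time.

\subsection{The moduli of the fields}

Apply It\^o's formula to $(|\phi_i|^2+\delta^2)^{1/2}$ between jumps and let
$\delta\to0$. The gradient is bounded and converges to $\omega_i$. On bounded
sets $\beta_u=O(a)$ and $\beta_v,\beta_*=O(b)$, so the second order term is
$O(|\phi_i|)$ uniformly in $\delta$. Dominated convergence applies, no local
time appears at the origin, and
\begin{equation}
\Omega\,d|\phi_i|=\Omega\Rea(\omega_i\,d\phi_i)+I_i\,dt,\qquad
I_i\,dt=\frac{\Omega\,[\Ima(\omega_i\,d\phi_i)]^2}{2|\phi_i|},
\label{modulus}
\end{equation}
with $I_i=0$ at $\phi_i=0$. Since $[\Ima(w\,dB)]^2=|w|^2dt/2$, we have
$I_u=|\beta_u|^2/4a$ and $I_v\le(|\beta_v|^2+|\beta_*|^2)/2b$. The function $g$
was chosen so that $\max(a,\sqrt{ab})\le g^2\le1+a+\sqrt{ab}$. Thus
\begin{equation}
I\equiv I_u+I_v\le\lambda\Big[\frac{ab^2}{g^2}+\frac{8a^2b}{g^2}
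+\frac{g^2b}{2}\Big]
\le\lambda\Big[\frac32a^{1/2}b^{3/2}+\frac{17}{2}ab+\frac b2\Big].
\end{equation}
From Eq.~\eqref{rates} and $2\sqrt b\le1+b$ we also have
$\sqrt\Omega R\le\lambda(9a+9ab+6a^{1/2}b)$. Adding the two and using
\begin{equation}
\frac32a^{1/2}b^{3/2}\le\frac{ab^2}{8}+\frac92b,\qquad
\frac{35}{2}ab\le\frac{ab^2}{4}+\frac{1225}{4}a,\qquad
6a^{1/2}b\le\frac{ab^2}{8}+72,
\end{equation}
we arrive at
\begin{equation}
I+\sqrt\Omega\,R\le\tfrac12\lambda ab^2+\Gamma(a+b)+72\lambda .
\label{cost}
\end{equation}

At a jump $\phi_i\to\phi_i+\delta_i$ we use
$|\phi_i+\delta_i|\le(|\phi_i+\delta_i|^2+|\phi_i|^2)/2|\phi_i|$ together with
$|\delta_i|^2=|\phi_i|/\Omega$, which give
\begin{equation}
\Omega\big[|\phi_i+\delta_i|-|\phi_i|-\Rea(\omega_i\delta_i)\big]
\le\frac{\Omega|\delta_i|^2}{2|\phi_i|}=\frac12 .
\label{jumpcost}
\end{equation}
Finally, $\Rea[\omega_x(\phi_y-\phi_x)]\le|\phi_y|-|\phi_x|$ for either species,
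so that hopping obeys
\begin{equation}
\sum_x\Rea(\omega\,\Delta\phi)\le\sum_x\Delta|\phi|=0 .
\label{kato}
\end{equation}

\subsection{The norm of the state}

When Eq.~\eqref{modulus} is added to the real part of $d\Theta$, the terms
$\Omega\Rea(\omega_i\,d\phi_i)$ cancel, and the Brownian noise disappears with
them. This is the purpose of expanding around $\omega$. Between jumps we are
left with
\begin{equation}
\frac{dL}{dt}=\sum_x\big(\Omega\Rea h_0+I+R\big).
\label{dL}
\end{equation}
At a jump at most two fields move, and $|\xi_j|=1/3$. By Eq.~\eqref{jumpcost},
$L$ changes by at most $1-\ln3<0$.

It remains to estimate $h_0$. The elastic part of the vertex is real,
$\sigma\omega_u\omega_v^2=\lambda ab^2$, while the inelastic part
$\kappa\sigma\omega_v^3$ has modulus $\kappa\lambda ab^2$. Using
Eqs.~\eqref{h} and \eqref{kato},
\begin{align}
\sum_x\Omega\Rea h_0\le\sum_x\Big[&-\Omega(1-\kappa)\lambda ab^2+fc
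-\gamma(a+b)\nonumber\\
&-\nu\Omega(1-1/K_u)\,a-\mu\Omega(1-1/K_v)\,b\Big].
\end{align}
Now $\Omega(1-\kappa)\ge1/2$ and $K_u>K_v$. With condition \eqref{gauge} this
becomes
\begin{equation}
\sum_x\Omega\Rea h_0\le\sum_x\big[-\tfrac12\lambda ab^2-\Gamma(a+b)+fc\big].
\label{gain}
\end{equation}
The field dependent terms of Eqs.~\eqref{cost} and \eqref{gain} cancel in their
sum. Since $L(0)\le\Lambda(0)$ by Eq.~\eqref{initial}, integrating
Eq.~\eqref{dL} gives
\begin{equation}
L(t)\le\Lambda(t)-(\sqrt\Omega-1)\int_0^t\sum_xR\,dt' .
\label{Lbound}
\end{equation}
This implies the bound \eqref{bound}.

\subsection{Global existence}
\label{sec:global}

A bound on $L$ does not by itself keep the fields finite, because the weight
could tend to zero. Consider therefore $\Psi=\sum_x(3a+b)$. By
Eqs.~\eqref{taylor} and \eqref{kato}, the terms $A_i$ contribute at most
\begin{equation}
\sum_x\big[3fK_u+(3\kappa-5)\lambda ab^2\big]
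\le\sum_x\big(3fK_u-2\lambda ab^2\big)
\end{equation}
to its drift. The It\^o terms contribute at most $3\sum_xI/\Omega$. The jumps
$\delta_i$ have mean zero, so by Eq.~\eqref{jumpcost} they contribute at most
$3\sum_xR/\Omega$. With Eq.~\eqref{cost}, the total drift of $\Psi$ is at most
\begin{equation}
C(1+\Psi)-\tfrac12\lambda\sum_xab^2,
\end{equation}
where $C$ depends only on $N$, $\lambda$, $f$ and $\max c$.

Stop the process at the first time $\tau$ at which $\Psi\ge M$. Gronwall's
inequality gives $\langle1+\Psi(t\wedge\tau)\rangle\le[1+\Psi(0)]e^{Ct}$, so the
probability that $\tau\le t$ is $O(1/M)$. Letting $M\to\infty$ shows that there
is no explosion. The same inequality bounds $\langle\Psi(t)\rangle$ and
$\langle\int_0^t\sum_xab^2dt'\rangle$. For the gauges \eqref{gaugeA} and
\eqref{gaugeB} these bounds are uniform in $\Omega$. By Eq.~\eqref{cost}, the
total number $J_t$ of jumps up to time $t$ then satisfies
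\begin{equation}
\langle J_t\rangle=\Big\langle\int_0^t\sum_xR\,dt'\Big\rangle=O(\Omega^{-1/2}).
\label{njumps}
\end{equation}
In comparison, the molecules undergo of order $\Omega$ events in the same time.

\subsection{Absence of boundary terms}
\label{sec:average}

Fix a finite interval $[0,T]$. For each ${\bf n}$, the quantity
$(\calL F)({\bf n})$ is a finite linear combination of coefficients
$F({\bf n}')$, each of which is bounded by $e^{\Lambda(T)}$. The local
martingale \eqref{mart} is therefore bounded, and its mean is zero. Hence
$p({\bf n},t)=\langle F_t({\bf n})\rangle$ solves the master equation with the
correct initial condition.

To identify $p$ with $P$, let $Q({\bf n}',{\bf n})$ denote the transition rates
and $Q({\bf n})$ the total rate of leaving ${\bf n}$, which grows polynomially.
The difference $d=p-P$ satisfies
\begin{equation}
|d({\bf n},t)|\le\int_0^t\Big[\sum_{{\bf n}'\ne{\bf n}}|d({\bf n}',t')|\,
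Q({\bf n}',{\bf n})-Q({\bf n})\,|d({\bf n},t')|\Big]dt'.
\end{equation}
The sum $\sum_{\bf n}Q({\bf n})|d({\bf n},t')|$ is bounded on $[0,T]$, because
$P$ has bounded moments and $p$ obeys the bound \eqref{bound} with
$K_i\ge K(T)>1$. We may therefore sum over ${\bf n}$. The two terms on the right
cancel, so $d=0$. This proves Eq.~\eqref{main}, and in particular
$\langle W\rangle=1$.

The same bound allows us to exchange the average with a sum over ${\bf n}$
against any polynomial, and this gives Eq.~\eqref{moments}. The proof is
complete. We also note that
\begin{equation}
|W|\le\exp\Big[\Lambda(t)-\Omega(1-1/K)\sum_x(a+b)\Big].
\end{equation}
In both gauges $\Omega(1-1/K)$ is bounded below independently of $\Omega$. Each
of the quantities averaged in Eq.~\eqref{moments} is thus a bounded random
variable, uniformly in $\Omega$.

\section{Fluctuation induced jumps}

Since the jumps are rare, it is natural to sort the trajectories by their
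number. Let $P_j({\bf n},t)$ be the part of the average \eqref{main} that comes
from trajectories with $J_t=j$. The process
\begin{equation}
Y_t=\Omega^{J_t/2}\exp\Big[-(\sqrt\Omega-1)\int_0^t\sum_xR\,dt'\Big]
\end{equation}
is a positive local martingale with $Y_0=1$, so $\langle Y_t\rangle\le1$.
Equation~\eqref{Lbound} states that
$\|F_t\|\,\Omega^{J_t/2}\le e^{\Lambda(t)}Y_t$. Consequently, for every $k\ge1$,
\begin{equation}
\sum_{\bf n}\Big|P({\bf n},t)-\sum_{j<k}P_j({\bf n},t)\Big|
\le\big\langle\|F_t\|\,{\bf 1}_{J_t\ge k}\big\rangle
\le e^{\Lambda(t)}\,\Omega^{-k/2}.
\label{series}
\end{equation}
The prefactor does not depend on $k$, so the expansion converges geometrically
for each fixed $\Omega>1$. It is not a power series, since the $P_j$ themselves
depend on $\Omega$.

The first term has a simple meaning. Delete $N_1$, $N_2$ and $R$ from
Eqs.~\eqref{langevin}. The argument of Sec.~\ref{sec:global} shows that the
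resulting Gaussian equations have a global solution $F^G$. Given the Brownian
paths, the full process makes no jump up to time $t$ with probability
$\exp(-\int_0^t\sum_xR\,dt')$, evaluated along that solution. When it makes
none, it equals $F^G\exp(\int_0^t\sum_xR\,dt')$. The two factors cancel, and
\begin{equation}
P_0({\bf n},t)=\langle F^G_t({\bf n})\rangle .
\end{equation}
In this gauge, then, neglecting the cubic terms as in Refs.~\cite{HZM05,ZHM06}
is a controlled approximation: it gives the whole distribution with a summed
error of at most $e^{\Lambda(t)}\Omega^{-1/2}$. By Sec.~\ref{sec:nogo}, it cannot
be made exact by Gaussian corrections of the kind considered there.

\section{Other reactions}

Suppose first that we add to the reactions \eqref{reactions} a feed of $V$ at
rate $f'$ and a conversion $V\to U$ at rate $\rho$. This includes the
Schnakenberg model and the Brusselator. The function $h$ acquires the terms
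$f'(K_vZ_v-1)+\rho\phi_v(Z_u/\kappa-Z_v)$, which change the drift but not the
noise. They add at most $f'c+\rho b$ to $\Omega\Rea h_0$, and at most a constant
times $1+\Psi$ to the drift of $\Psi$. All the results above therefore hold
with $f$ replaced by $f+f'$ in Eq.~\eqref{Lambda} and $\Gamma$ replaced by
$\Gamma+\rho$.

The method is not limited to three-body steps. Consider a single diffusing
species with feed $f$ and finitely many reactions $jX\to kX$, with $j\ge1$ and
$k\ge0$, occurring at rates $\lambda_{jk}\Omega^{1-j}n(n-1)\cdots(n-j+1)$. Let
$p\ge2$ be the largest $j$, and assume that $k<p$ in every reaction with $j=p$.
This covers the Schl\"ogl model, and branching and annihilating random walks
with annihilation of any order, an application suggested in Ref.~\cite{CGP13}.
We take $K=1+1/\Omega$ and $a=|\phi|$. The analogue of Eq.~\eqref{h} is
\begin{equation}
h=\sum_{j,k}\lambda_{jk}\phi^j\big(K^{k-j}Z^k-Z^j\big)+f(KZ-1)+DZ\Delta\phi
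=\sum_{q\ge0}\eta_q\,(Z-\omega)^q .
\end{equation}
The drift $\eta_1$ is locally Lipschitz, because every power of $\omega$ in it is
multiplied by some $\phi^j$ with $j\ge1$.

We now represent every order $q\ge2$ by a jump $\phi\to\phi+\ell\epsilon$, with
\begin{equation}
\ell=\frac{\sqrt{1+\Omega a}}{\Omega},\qquad
R_q=\frac{e^3q!\,\Omega\,|\eta_q|}{(1+\Omega a)^{q/2}},\qquad
\xi_q=e^{-3}\frac{\eta_q}{|\eta_q|}\,\bar\epsilon^{\,q}.
\end{equation}
There is no Brownian noise, and $\Theta$ evolves as in Eq.~\eqref{langevin},
with $h_0=\eta_0$ and $R=\sum_qR_q$. By Eq.~\eqref{cauchy} the jumps of order $q$
contribute $\Omega\eta_qs^q-R_q$, so Eq.~\eqref{mart} is again a local
martingale. The left side of Eq.~\eqref{jumpcost} is now at most
$\min(2\Omega\ell,\Omega\ell^2/2a)\le3$, and $L$ does not increase at a jump.

Below, $C$ and $C'$ denote constants that depend only on the reactions and on
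$f$. For $q\ge2$ we have $|\eta_q|\le C\sum_{j=1}^pa^j$, so that
$R\le C(1+a^{p-1})$. The factor $\Omega(K^{k-j}-1)$ is at most $-1/2$ for $k<j$,
and at most $2^{k-j}-1$ otherwise. With $\lambda_*=\sum_k\lambda_{pk}>0$,
Eq.~\eqref{dL} gives
\begin{equation}
\frac{dL}{dt}\le\sum_x\Big[-\tfrac12\lambda_*a^p+C(1+a^{p-1})\Big]\le C'N .
\end{equation}
Similarly, $kK^{k-p}-p\le-1$ for $k<p$. The drift of $\sum_xa$, jumps included,
is therefore at most $\sum_x[-\lambda_*a^p+C(1+a^{p-1})]$, which is bounded
above, and there is no explosion. Since $\Omega(K-1)=1$, the initial value of
$L$ is the sum of the initial concentrations. The bound on $L$ gives $p$
exponential tails, and $P$ has bounded moments because the reactions of highest
order remove particles. The argument of Sec.~\ref{sec:average} then applies
unchanged. We conclude that \emph{for every $\Omega\ge1$ these autonomous
equations satisfy Eqs.~\eqref{main} and \eqref{moments} at all times, with
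$\|F_t\|\le\|F_0\|e^{C'Nt}$ uniformly in $\Omega$.}

\section{Conclusions}

We have shown that the master equation of the Gray-Scott model has an exact
Langevin description. Its noise has two parts. One is Gaussian, and has the
correlations found in earlier work. The other consists of rare jumps, whose
phases and rates are set by the three-body composite
$\sigma=\lambda\phi_u\phi_v^2$ and the moduli of its constituents. This second
part does what the stochastic noise amplitude of Ref.~\cite{CGP13} was
introduced to do, and the short time growth of the third factorial moment shows
that a regular Gaussian substitute does not exist.

Exactness at later times comes from the choice of expansion point. When the Doi
shift follows the phase of the fields, the Brownian noise drops out of the norm
of the state. The elastic part of the vertex then slightly outweighs the
inelastic part, and the difference pays for the superlinear part of the cost of
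the noise. This gives a bound that holds on every trajectory and is uniform in
the size of the cells.

Some limitations should be kept in mind. The lattice is finite, and we make no
claim about a continuum limit. The bound on the weight grows exponentially with
the number of cells and at least exponentially with time, and we have not tried
to optimize its constants. It establishes exactness and finite variance, but
not that the equations are an efficient way to simulate large patterns. We have
not determined whether a Markov equation for the fields alone, with no weight,
could be exact. Our estimates also use the irreversibility of the
autocatalytic step. Extending them to $U+2V\rightleftharpoons3V$, and obtaining
bounds for local observables that do not grow with the lattice, are natural
next steps.

\end{document}
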